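\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sh}{sh}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
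\newcommand{\lst}{\ell^{\mathrm{st}}}
\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}
\title[Optimal lengths of line bundle resolutions]{Optimal Lengths of Line Bundle Resolutions on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every coherent sheaf on a smooth projective toric variety $X$ of dimension $n$ is known to have a resolution of length at most $n$ by sums of line bundles. We show that length $n-1$ suffices exactly when the sheaf has no zero-dimensional associated point, and that every $X$ carries a vector bundle which needs length $n-1$. We then compute the shortest length for every sheaf up to adding a direct summand, in terms of the vanishing of one extension class. The summand can always be omitted if and only if $X=\P^n$ or $n\le 2$. On every other $X$, the shortest lengths for the direct powers of a single Cohen--Macaulay sheaf can record the dimensions of the representations of any finitely presented algebra.
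\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A resolution by sums of line bundles describes a sheaf on a toric variety through matrices of polynomials. This paper asks how short such a resolution can be. Let $X$ be a smooth projective toric variety of dimension $n\geq 1$. For a coherent sheaf $F$ on $X$, write $\ell(F)$ for the least length of a resolution of $F$ by finite sums of line bundles. This is the virtual dimension of \cite{BKLY}. It is at least the homological dimension $\hd F$, the largest projective dimension of a stalk of $F$.

Berkesch, Erman and Smith \cite{BES} asked whether $\ell(F)\le n$. Hanlon, Hicks and Lazarev \cite{HHL} proved this by resolving the diagonal; see also \cite{BE}. Favero and Sapronov \cite[Theorem 1.1]{FS} obtained minimal resolutions of length at most $n$ from projective resolutions over the endomorphism algebra of Bondal's collection, which has global dimension at most $n$ \cite{FH}. Later work makes the resolutions of toric subvarieties and of the diagonal more explicit \cite{Han,Ya}, but to our knowledge $n$ has remained the best general bound. Our first result replaces it by the optimal bound in terms of $\hd F$.

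\begin{theorem}\label{thm:A}
Every coherent sheaf $F$ on $X$ has a minimal resolution by sums of line bundles of length at most
\[
\max\{\hd F,\ n-1\}.
\]
Hence $\ell(F)=n$ if and only if $F$ has a zero-dimensional associated point. For every $X$ and every $0\le h\le n$, some sheaf with $\hd F=h$ has $\ell(F)=\max\{h,n-1\}$.
\end{theorem}

For $n=1$ this contains Grothendieck's splitting theorem. It is classical on $\P^n$ \cite{Hor}, and Perling \cite{Per} constructed such resolutions for equivariant bundles of rank two on toric surfaces. We prove a more general statement for complexes in Theorem~\ref{thm:complex}, and treat singular varieties in Remark~\ref{rem:singular}.

We follow the strategy of \cite{FS}, but use Bondal's collection for the affine cone over $X$. This raises the global dimension by one. In return, the module to be resolved can be chosen to have depth two, which lowers its projective dimension by two.

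\begin{example}
Let $X=\P^1\times\P^1$, polarized by $\cO(1,1)$. The collection attached to the cone consists of the $\cO(a,b)$ with $|a-b|\le 1$. Thus every sheaf without zero-dimensional associated points is the cokernel of an injective map between sums of these line bundles. For instance, the kernel $E$ of the evaluation map $\cO(-1,-1)^4\to\cO$ has the resolution
\[
0\to \cO(-2,-2)\to \cO(-2,-1)^2\oplus\cO(-1,-2)^2\to E\to 0 .
\]
\end{example}

One would like an exact formula for $\ell(F)$. On $\P^n$, the Auslander--Buchsbaum formula gives one in terms of the vanishing of cohomology. For general $X$, the vanishing conditions of \cite{BKLY} are necessary but not sufficient. We give an exact formula for the \emph{stable length}
\[
\lst(F):=\min\{\ell(F\oplus F') : F'\text{ coherent}\}.
\]
Choose a graded free resolution $P$ of $\Gamma_*F=\bigoplus_{d\in\Pic X}H^0(F(d))$ over the Cox ring, possibly with terms of infinite rank. Let $Z_j=\im(P_j\to P_{j-1})$, and let $\eta_k(F)\in\Ext^{k+1}_X(F,\widetilde Z_{k+1})$ be the class of
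\[
0\to\widetilde Z_{k+1}\to\widetilde P_k\to\dots\to\widetilde P_0\to F\to 0 .
\]

\begin{theorem}\label{thm:B}
For $k\ge0$, one has $\lst(F)\le k$ if and only if $\eta_k(F)=0$. In that case $\ell(F\oplus V)\le k$ for some vector bundle $V$.
\end{theorem}

It is natural to hope that $\ell=\lst$. This is false.

\begin{theorem}\label{thm:C}
Suppose that $n\ge3$ and $X\not\cong\P^n$. There is an integer $1\le k\le n-2$ with the following property. For every nonzero finitely presented associative algebra $\cA$ over the ground field, there is a Cohen--Macaulay sheaf $F$ of codimension $k$ on $X$ such that, for all $m\ge1$,
\[
\ell(F^{\oplus m})=\begin{cases} k&\text{if $\cA$ has a module of dimension $m$,}\\ k+1&\text{otherwise.}\end{cases}
\]
Every $1\le k\le n-2$ occurs, namely for $X=\P^k\times\P^{n-k}$.
\end{theorem}

\begin{corollary}\label{cor:class}
The following are equivalent:
\begin{enumerate}
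\item $\ell(F)=\lst(F)$ for every coherent sheaf $F$ on $X$;
\item $\ell(F)=\ell(F\oplus F)$ for every coherent sheaf $F$ on $X$;
\item $X\cong\P^n$ or $n\le2$.
\end{enumerate}
\end{corollary}

The vanishing of an additive functor, such as a cohomology, $\Ext$ or $\operatorname{Tor}$ group, cannot distinguish $F$ from $F\oplus F$. So no criterion of that kind computes $\ell$ outside case (3). A sheaf is \emph{virtually Cohen--Macaulay} if $\ell(F)$ equals its codimension \cite{BKLY}. By Theorem~\ref{thm:C} this property does not pass to direct summands. It also depends on the ground field, and it is undecidable whether some direct power of a given sheaf has it (Corollary~\ref{cor:undec}).

We do not know whether Theorem~\ref{thm:A} holds on complete toric varieties that are not projective, or whether $\ell-\lst$ can exceed one.

\subsection{Outline}
In \S\ref{sec:cone} we construct resolutions from the affine cone and prove the upper bound of Theorem~\ref{thm:A}. In \S\ref{sec:stable} we prove Theorem~\ref{thm:B} and use it to show that this bound is attained. In \S\ref{sec:algebras} we prove Theorem~\ref{thm:C} and its corollaries.

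\subsection{Notation and conventions}
\begin{itemize}
\item The ground field $\kk$ is arbitrary, and toric varieties are normal and split. The Cox ring of $X$ is $S$, with irrelevant ideal $B$. The character lattice is $M$, and a ray $\rho$ has primitive generator $\nu_\rho$ and divisor $D_\rho$.
\item We fix an ample divisor $H=\sum h_\rho D_\rho$. On $X$ we write $F(t)=F\otimes\cO(tH)$ for $t\in\Z$.
\item Complexes are indexed cohomologically. A complex \emph{lies in} $[a,b]$ if its other terms vanish. An object of $D^b(X)$ has \emph{Tor-amplitude} in $[a,b]$ if it is isomorphic to a complex of vector bundles lying in $[a,b]$.
\item As in \cite{FS}, a complex of sums of line bundles is \emph{minimal} if no entry of a differential is an isomorphism. Cancelling such entries makes any bounded complex minimal.
\item We use the following fact without comment. If $P,Q$ are bounded complexes with $\Ext^{>0}(P^i,Q^j)=0$ for all $i,j$, then every morphism $P\to Q$ in the derived category is represented by a chain map.
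\end{itemize}

\section{Line Bundle Resolutions from the Affine Cone}\label{sec:cone}

In this section we attach to $(X,H)$ an algebra of global dimension $n+1$ whose graded projective modules give sums of line bundles. We then bound projective dimensions over it by depth.

\subsection{The Collection and Its Algebra}

\begin{definition}
Let $\Theta_H\subset\Pic X$ be the set of classes of the line bundles
\[
\theta_{m,s}=\cO\Big(\sum_\rho\big\lfloor\langle m,\nu_\rho\rangle+sh_\rho\big\rfloor D_\rho\Big),\qquad (m,s)\in M_\R\oplus\R .
\]
\end{definition}

The members with $s=0$ form Bondal's collection. The set $\Theta_H$ is stable under twisting by $\pm H$. It has finitely many orbits, since up to twist $(m,s)$ may be taken in a bounded fundamental domain for $M\oplus\Z$. Let $T$ be the direct sum of one member of each orbit, including $\cO$, and put
\[
A=\bigoplus_{t\ge0}H^0(\cO(t)),\qquad \Lambda=\bigoplus_{t\in\Z}\Hom(T,T(t)).
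\]
The graded algebra $\Lambda$ is a finite module over its central subring $A$.

Let $\sigma$ be a full-dimensional rational polyhedral cone in $M'_\R$, for a lattice $M'$. The \emph{conic modules} over $\kk[\sigma\cap M']$ are the spans of the monomials in the translates $\sigma+w$, for $w\in M'_\R$. Faber, Muller and Smith \cite[\S6]{FMS} proved that if a finite sum of conic modules contains every isomorphism class, then its endomorphism ring has global dimension $\operatorname{rank}M'$. Finiteness is due to \v Spenko and Van den Bergh \cite{SVdB}. The relation with Bondal's collection is discussed in \cite{BBB}.

\begin{proposition}\label{prop:gldim}
The algebra $\Lambda$ has global dimension $n+1$.
\end{proposition}

\begin{proof}
We have $A=\kk[\sigma\cap(M\oplus\Z)]$, where $\sigma$ is cut out by the primitive functionals $(\nu_\rho,h_\rho)$. Each of them defines a facet because $H$ is ample. The conic module for $w=-(m,s)$ is the divisorial ideal $\bigoplus_tH^0(\theta_{m,s}(t))$. Homomorphisms between divisorial ideals are computed by subtracting divisors. Hence $\Lambda$ is the endomorphism ring of $\bigoplus_tH^0(T(t))$, a sum of conic modules containing every class.
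\end{proof}

For a quasi-coherent sheaf $G$, consider the graded right $\Lambda$-module
\[
\Gamma_T(G)=\bigoplus_t\Hom(T,G(t))=\bigoplus_{\theta\in\Theta_H}\Hom(\theta,G).
\]
Conversely, let $e\in\Lambda$ be the idempotent of the summand $\cO$. For a graded $\Lambda$-module $N$, let $\sh(N)$ be the sheaf on $X=\operatorname{Proj}A$ associated to $Ne$. The functor $\sh$ is exact, it kills modules that vanish in large degrees, and $\sh\Gamma_T(G)\cong G$. A finitely generated graded projective module is a summand of a sum of modules $\Gamma_T(T(t))$. By the Krull--Schmidt theorem on $X$, the functor $\sh$ takes it to a sum of members of $\Theta_H$.

\subsection{Bounding the Length}

\begin{theorem}\label{thm:complex}
Let $G\in D^b(X)$ have Tor-amplitude in $[-h,0]$. Let $1\le c\le n$, and suppose that
\[
\Ext^i(\theta,G)=0\qquad\text{for }0<i<c\text{ and all }\theta\in\Theta_H .
\]
Then $G$ is isomorphic to a minimal complex of sums of members of $\Theta_H$ lying in $[-\max\{h,n-c\},0]$. For $c=1$ the vanishing hypothesis is empty.
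\end{theorem}

\begin{proof}
Assume $G\neq0$, and put $c'=\min\{c,n-h\}$. Let $E$ be the result of applying $\Gamma_T$ to a quasi-coherent injective resolution of $G$. Then $\sh E\cong G$ and $H^i(E)=\bigoplus_\theta\Ext^i(\theta,G)$.

We first cut $E$ down to a complex with finitely generated cohomology. Put $\deg\theta=\theta\cdot H^{n-1}$. The space $\Ext^i(\theta,G)$ is dual to $H^{n-i}(G^\vee\otimes\theta\otimes\omega_X)$, and $G^\vee$ has cohomology sheaves only in degrees at most $h$. By Serre vanishing there is a $d_0$ such that
\begin{equation}\label{eq:serre}
\Ext^i(\theta,G)=0\qquad\text{for }i<n-h\text{ and }\theta\in\Theta_H\text{ with }\deg\theta>d_0 .
\end{equation}
A nonzero map $\theta'\to\theta$ forces $\deg\theta'\le\deg\theta$. So the summands with $\deg\theta\le d_0$ form a subcomplex of $\Lambda$-modules $E'\subset E$. Let $C=\tau_{\le0}E'$ and $Q=E/C$. The cohomology of $C$ is bounded, and it is finitely generated over $A$ by Serre's finiteness theorem. Moreover,
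\[
H^i(Q)=\begin{cases}\bigoplus_{\deg\theta>d_0}\Ext^i(\theta,G)& i\le0,\\ \bigoplus_{\theta}\Ext^i(\theta,G)& i>0.\end{cases}
\]
All of these modules vanish in large degrees; for $i>0$ this is Serre vanishing. Hence $\sh C\cong G$. By \eqref{eq:serre} and the hypothesis, $H^i(Q)=0$ for $i<c'$.

We now use the Koszul complex argument behind the Auslander--Buchsbaum formula. Choose homogeneous $f_0,\dots,f_n\in A$ of positive degree with no common zero on $X$. Their Koszul complex $K$ lies in $[-n-1,0]$ and is exact on $X$, so $K\otimes_AE$ is acyclic. Thus $K\otimes_AC\cong K\otimes_AQ[-1]$ has cohomology only in degrees at least $c'-n$. Proposition~\ref{prop:gldim} gives
\[
\Ext^j_\Lambda(K\otimes_AC,\Lambda)=0\qquad\text{for }j>(n+1)+(n-c').
\]
Let $p$ be the largest integer for which $N=\Ext^p_\Lambda(C,\Lambda)$ is nonzero. Since $N$ is a finitely generated graded $A$-module, Nakayama's lemma gives
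\[
\Ext^{p+n+1}_\Lambda(K\otimes_AC,\Lambda)\cong N/(f_0,\dots,f_n)N\ne0 .
\]
Therefore $p\le n-c'=\max\{h,n-c\}$.

Represent $C$ by a bounded complex of finitely generated graded projectives in nonpositive degrees. If it starts in a degree below $-p$, then the dual of its first differential is surjective, so that term splits off. We may thus assume that it lies in $[-p,0]$. Apply $\sh$ and cancel isomorphisms.
\end{proof}

Taking $G=F$ and $c=1$ gives the upper bound in Theorem~\ref{thm:A}. By the local Auslander--Buchsbaum formula, $\hd F=n$ exactly when $F$ has depth zero at a closed point. This gives the second assertion of that theorem.

\begin{remark}
For $h=0$ and $c=n$, Theorem~\ref{thm:complex} is a sufficient condition for a vector bundle to split. On $\P^n$ it is Horrocks' criterion. See \cite{Say} for a different splitting criterion on toric varieties.
\end{remark}

\begin{remark}\label{rem:singular}
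Let $X$ be any projective toric variety, so that $\Theta_H$ consists of reflexive sheaves of rank one. Proposition~\ref{prop:gldim} and the properties of $\sh$ are unchanged. If $F$ has no zero-dimensional associated point, then neither does $\mathcal Hom(T,F)$. So $C=\Gamma_T(F)$ is finitely generated and has depth at least two over $A$. Thus $K\otimes_AC$ has cohomology only in degrees at least $1-n$. The last two paragraphs of the proof now resolve $F$ in length at most $n-1$ by sums of members of $\Theta_H$.
\end{remark}

\section{Stable Length and Sharpness}\label{sec:stable}

We now turn to lower bounds. The obstruction $\eta_k$ is a form of the ghost lemma; compare \cite{Chr}. We show that it is the only obstruction up to direct summands, and then find a vector bundle for which $\eta_{n-2}\ne0$.

\subsection{A Formula for the Stable Length}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
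Let $P_{\le k}=[P_k\to\dots\to P_0]$. The triangle
\[
\widetilde P_{\le k}\to F\xrightarrow{\eta_k(F)}\widetilde Z_{k+1}[k+1]
\]
shows that $\eta_k(F)=0$ if and only if $\widetilde P_{\le k}\to F$ has a section in the derived category.

Suppose that $L\to F\oplus F'$ is a resolution of length at most $k$ by sums of line bundles. Then $\Gamma_*L$ is a complex of free $S$-modules, so its map to $\Gamma_*F$ lifts to $P$. The lift lands in $P_{\le k}$. After sheafifying, the projection $F\oplus F'\to F$ factors through $\widetilde P_{\le k}$, which gives a section.

Conversely, suppose that there is a section. The functor $\Hom(F,-)=H^0(F^\vee\otimes-)$ is computed by a finite \v Cech complex, so it commutes with filtered unions of complexes. Hence the section factors through the sheafification $L$ of a finitely generated free subcomplex of $P_{\le k}$. Thus $L\cong F\oplus G$, where $G$ has Tor-amplitude in $[-k,0]$.

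It remains to replace $G$ by a vector bundle. Choose $t_0$ such that $\Ext^{>0}(L^i,\cO(t))=0$ for all $i$ and all $t\ge t_0$. Resolve $G^\vee$ by finite sums of line bundles $\cO(-t)$ with $t\ge t_0$, in degrees at most $k$. Dualizing represents $G$ by a complex $Q$ in degrees at least $-k$, exact in positive degrees. Let $Q'$ be its quotient $[Q^{-k}\to\dots\to Q^{-1}]$. The kernel of $Q\to Q'$ is a right resolution of $V=\ker(Q^0\to Q^1)$. The sheaf $V$ is locally free, being an $n$-th syzygy.

By the choice of $t_0$, the composite $L\to G\to Q'$ is represented by a chain map. Then
\[
\cone(L\to Q')[-1]\cong F\oplus V ,
\]
and the left side is a complex of sums of line bundles lying in $[-k,0]$.
\end{proof}

\subsection{Vector Bundles of Maximal Length}

\begin{proposition}\label{prop:sharp}
There is a vector bundle $E$ on $X$ with $\lst(E)=\ell(E)=n-1$.
\end{proposition}

\begin{proof}
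We may assume $n\ge2$. Sheafification induces an isomorphism
\[
\varinjlim_t\Ext^n_S(B^t,S(K_X))_0\cong H^n(X,\omega_X)\neq0 ;
\]
see \cite[\S9.5]{CLS}. Choose $t$ such that the $t$-th term has nonzero image. Let $P$ be a finitely generated free resolution of $B^t$, with syzygies $Z_j=\im(P_j\to P_{j-1})$. Every class in $\Ext^n_S(B^t,S(K_X))_0$ is induced from the truncated resolution by a map $Z_n\to S(K_X)$. Therefore the class of
\[
0\to\widetilde Z_n\to\widetilde P_{n-1}\to\dots\to\widetilde P_0\to\cO\to0
\]
in $\Ext^n(\cO,\widetilde Z_n)$ is nonzero.

Let $E=\ker(\widetilde P_0\to\cO)$, a vector bundle. Since $\Gamma_*$ is left exact, $\Gamma_*E=Z_1$, and this module is resolved by $\cdots\to P_2\to P_1$. The class above is thus the Yoneda product of $\eta_{n-2}(E)$ with a class in $\Ext^1(\cO,E)$. Hence $\eta_{n-2}(E)\ne0$, and $\lst(E)\ge n-1$ by Theorem~\ref{thm:B}. Theorem~\ref{thm:complex} gives $\ell(E)\le n-1$.
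\end{proof}

Let $Y\subset X$ be an invariant subvariety of codimension $h$. The sheaf $E\oplus\cO_Y$ has homological dimension $h$, and $\ell(E\oplus\cO_Y)\ge\max\{h,n-1\}$. This completes the proof of Theorem~\ref{thm:A}.

\section{Lengths of Direct Powers and Representations of Algebras}\label{sec:algebras}

In this section we prove Theorem~\ref{thm:C}. We first choose coordinates on $X$ and translate representations of $\cA$ into invariant subspaces. We then construct $F$, and show that the existence of such a subspace is equivalent to the existence of a resolution of length $k$. An exponent $m$ on a vector space, module, sheaf or complex denotes a direct sum of $m$ copies.

\subsection{Coordinates from an Extremal Ray}

We use the following theorem of Reid \cite[Theorem 2.4]{Re}, in the form given in \cite[Theorem 1.5]{Cas}. Denote a ray generator and its Cox variable by the same letter. Each extremal ray of the cone of curves of $X$ is generated by a relation
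\[
x_0+\dots+x_k=a_1y_1+\dots+a_ly_l,\qquad k\ge1,\quad a_j>0 ,
\]
where $x_0,\dots,x_k$ do not span a cone of the fan and $y_1,\dots,y_l$ do. Moreover, any cone that contains all the $y_j$ and none of the $x_i$ remains a cone of the fan after adjoining any $k$ of the $x_i$.

Extend $x_1,\dots,x_k,y_1,\dots,y_l$ to a maximal cone by generators $y_{l+1},\dots,y_{n-k}$, and put $a_j=0$ for $j>l$. Then $X$ contains the invariant open set
\begin{equation}\label{eq:open}
X^\circ=\big((\A^{k+1}\setminus0)\times\A^{n-k}\big)/\mathbb G_m ,
\end{equation}
where $x_i$ has \emph{weight} $1$ and $y_j$ has weight $-a_j\le0$.

\begin{lemma}\label{lem:ray}
If $n\ge3$ and $X\not\cong\P^n$, then some extremal ray has $k\le n-2$.
\end{lemma}

\begin{proof}
If $k=n$, then $X=X^\circ=\P^n$. Suppose that every extremal ray has $k=n-1$. For each ray, the divisor $\{y_1=0\}$ is then a $\P^{n-1}$. All its curves lie on that ray, and it has degree $-a_1\le0$ on the ray. The divisors of distinct rays are disjoint, as otherwise they would share a curve. So any one of them, say $D$, has nonpositive degree on every extremal ray. Then $-D$ is nef, which is impossible for a nonzero effective divisor.
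\end{proof}

Fix a ray with $k\le n-2$. On $\P^k\times\P^{n-k}$ we take the ray of the first factor. Order the $y_j$ so that $a_1\le a_2$, and write $u=y_1$ and $v=y_2$. Call the Cox variables other than the $x_i$ and $y_j$ \emph{auxiliary}. Restriction to $X^\circ$ sets them equal to $1$, and their degrees generate the kernel of the weight map $\Pic X\to\Pic X^\circ=\Z$. We can therefore choose:
\begin{itemize}
\item monomials $f_0,f_1$ in the auxiliary variables with $\deg f_0x_0=\deg f_1x_1$;
\item monomials $\xi_0,\xi_1$ of equal degree whose restrictions to $X^\circ$ are $u$ and $1$ if $a_1=0$, and are $u^{a_2}$ and $v^{a_1}$ if $a_1>0$.
\end{itemize}

\subsection{Representations as Invariant Subspaces}

The next lemma is a noncommutative variant of the Veronese construction used by Reineke \cite{Rn} for quiver Grassmannians.

\begin{lemma}\label{lem:encode}
There are a finite-dimensional vector space $W=W_+\oplus W_-$ and endomorphisms $\phi_0=\mathrm{id},\phi_1,\dots,\phi_r$ of $W$ with the following property. For every $m$, the algebra $\cA$ has a module of dimension $m$ if and only if $W_+^m$ has a complement in $W^m$ that is invariant under all $\phi_i$.
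\end{lemma}

\begin{proof}
After adding generators, we may present $\cA$ by generators $g_1,\dots,g_N$ and relations of degree at most two. Put $g_0=1$. Let $W_1$ be the span of the $g_i$ in the free algebra. Let $W_2$ be the span of the $g_ig_j$, modulo the linear span of the relations. We have $1\ne0$ in $W_2$ because $\cA\ne0$.

Set $W=W_1\oplus W_2$ and $W_+=\kk\cdot1\oplus\kk\cdot1$, and let $W_-$ be any complement. Let $\phi_1$ be the projection to $W_1$. For $0\le i\le N$, let $\phi_{i+2}$ be zero on $W_2$ and left multiplication by $g_i$ from $W_1$ to $W_2$.

The $\phi_1$-invariant complements are the spaces $\ker\chi_1\oplus\ker\chi_2$, where $\chi_j:W_j\otimes\kk^m\to\kk^m$ satisfies $\chi_j(1\otimes w)=w$. Define matrices $X_j$ by $X_jw=\chi_1(g_j\otimes w)$. Invariance under the remaining operators means that
\[
\chi_2(g_ig_j\otimes w)=\chi_2(g_i\otimes X_jw)\qquad\text{for all }i,j,w.
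\]
The case $i=0$ says that $\chi_2(g_j\otimes w)=X_jw$. So invariance is equivalent to $\chi_2(g_ig_j\otimes w)=X_iX_jw$. Such a $\chi_2$ exists exactly when the $X_j$ satisfy the relations.
\end{proof}

\subsection{Construction of the Sheaf}

Let $R\subset S$ be the polynomial ring on the variables other than $x_0,\dots,x_k$, with its positive $\Pic X$-grading. Consider the dual complexes
\[
I=\Big[R\xrightarrow{\binom{v}{-u}}R^2\Big]\ \text{ in }[-1,0],\qquad J=\Big[R^2\xrightarrow{(v,\,-u)}R\Big]\ \text{ in }[0,1].
\]
The chain maps $\pi=(u,v):I\to R$ and $\iota=\binom uv:R\to J$ identify $H^0(I)$ with the ideal $(u,v)$ and $H^0(J)$ with $R$. Grade $I$ and $J$ so that $\pi$ and $\iota$ have degree zero. Let $i:R\to I$ and $p:J\to R$ be the inclusion of, and projection to, the first coordinate of $R^2$. Then
\begin{equation}\label{eq:u}
\pi i=p\iota=u .
\end{equation}
Put $D_-=I/i(R)$ and $D_+=\ker p$. Each is the complex $[R\xrightarrow{-u}R]$, lying in $[-1,0]$ and in $[0,1]$ respectively.

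Let $V=W\otimes\kk[\epsilon]/(\epsilon^{r+1})$, with the induced decomposition $V=V_+\oplus V_-$. Define
\begin{align*}
E&=(J\otimes V_+)\oplus(I\otimes V_-),& z&=\sum_{j=0}^r\xi_0^{r-j}\xi_1^j\epsilon^j\phi_j\in\End_R(R\otimes V),\\
a&=p\oplus u\pi:E\to R\otimes V,& b&=u\iota\oplus i:R\otimes V\to E .
\end{align*}
We regard $H^0(E)$ as the submodule $(R\otimes V_+)\oplus((u,v)\otimes V_-)$ of $R\otimes V$. By \eqref{eq:u}, both $a$ and $b$ induce multiplication by $u$ on $H^0$. The projection $\lambda:E\to D_-\otimes V_-$ is an isomorphism in degree $-1$. The inclusion $\kappa:D_+\otimes V_+\to E$ is an isomorphism in degree $1$. Finally, set
\[
C_0=E\oplus(D_+\otimes V_+)^2,\qquad C_1=E\oplus(D_-\otimes V_-)^2 .
\]

On $\P^1_R=\operatorname{Proj}R[x_0,x_1]$, let $G$ be the cone of
\[
\Psi=\begin{pmatrix} b\,(f_0x_0-\epsilon f_1x_1)\,z\,a& x_0\kappa& x_1\kappa\\ x_0\lambda&0&0\\ x_1\lambda&0&0\end{pmatrix}:\ C_0\otimes\cO(-2)\longrightarrow C_1\otimes\cO(-1).
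\]
Here and below, twists refer to $\P^1_R$. Give $V$ degree zero in $\Pic X$. Then the upper left block is homogeneous, and each other nonzero block is alone in its row or its column. So we can shift the gradings of the three summands of each $C_j$ to make $\Psi$ homogeneous of degree zero. All sheaves and maps on $\P^1_R$ will be $\Pic X$-graded, and we suppress these shifts.

\begin{lemma}\label{lem:G}
The complex $G$ is isomorphic to a nonzero torsion sheaf with a locally free resolution of length one. One has $\RG(G)=C_0$ and $\RG(G(1))=C_1$. Over the fraction field $K$ of $R$, the sheaf $G_K$ is supported at $x_0=0$. The multiplication maps
\[
x_1,\,x_0:\ K\otimes V=H^0(G_K)\longrightarrow H^0(G_K(1))=K\otimes V
\]
are $f_0u^2z$ and $\epsilon f_1u^2z$ respectively, up to a common sign.
\end{lemma}

\begin{proof}
The cone lies in $[-2,1]$. The blocks $x_j\lambda$ make its first differential injective on every fibre, and the blocks $x_j\kappa$ make its last differential surjective. So it is isomorphic to a complex of vector bundles lying in $[-1,0]$. Over $K$ the complexes $D_\pm$ are acyclic, and $G_K$ is the cone of
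\[
u^2(f_0x_0-\epsilon f_1x_1)z:V\otimes\cO(-2)\to V\otimes\cO(-1).
\]
Since $\epsilon$ is nilpotent and $z\equiv\xi_0^r$ modulo $\epsilon$, the determinant is a nonzero scalar times $x_0^{\dim V}$. Thus the map of vector bundles is generically bijective, hence injective, and $G_K$ has the stated support.

The values of $\RG$ follow from the cohomology of $\cO(d)$. Write the last displayed map as $x_0A_0+x_1A_1$. The \v Cech class $w/(x_0x_1)$ corresponds to the section of $G_K$ given by $A_0w/x_1$ and $-A_1w/x_0$ on the two charts. Multiplying by $x_1$ and by $x_0$ gives $A_0w$ and $-A_1w$.
\end{proof}

Pull $G$ back to $(\A^2\setminus0)\times\Spec R$. Push the result forward to $(\A^{k+1}\setminus0)\times\Spec R$ along the closed subset $x_2=\dots=x_k=0$. The latter space contains $\Spec S\setminus V(B)$, because $x_0,\dots,x_k$ do not span a cone. By the grading, we obtain a coherent sheaf $F$ on $X$. Its support contains $\{x_0=x_2=\dots=x_k=0\}\ne\emptyset$. By Lemma~\ref{lem:G} it is Cohen--Macaulay of codimension $k$. In particular, $\ell(F^m)\ge k$.

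\subsection{From Representations to Resolutions}

\begin{proposition}\label{prop:suff}
One has $\ell(F^m)\le k+1$ for all $m$. If $\cA$ has a module of dimension $m$, then $\ell(F^m)=k$.
\end{proposition}

\begin{proof}
Take a graded resolution of $G^m$ of length $l$ by sums of twists $\cO(d)$. Tensoring it with the Koszul complex on $x_2,\dots,x_k$ gives a line bundle resolution of $F^m$ of length $l+k-1$. So we must achieve $l=2$ in general, and $l=1$ when $\cA$ has a module of dimension $m$.

For a perfect complex $N$ on $\P^1_R$ and any $d$, the resolution of the diagonal gives
\begin{equation}\label{eq:beil}
N\cong\cone\big(\RG(N(d-1))\otimes\cO(-d-1)\to\RG(N(d))\otimes\cO(-d)\big).
\end{equation}
Finitely generated graded projective $R$-modules are free. For $N=G$ and $d\gg0$, both coefficient complexes are represented by free complexes lying in $[-1,0]$. This gives $l=2$.

Now suppose that $\cA$ has a module of dimension $m$. Lemma~\ref{lem:encode} provides a complement $Z$ of $V_+^m$ in $V^m$ that is invariant under $\epsilon$ and all $\phi_j$. It is the graph of a map $t:V_-^m\to V_+^m$. Let $E'\subset E^m$ be the graph of
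\[
\iota\pi\otimes t:I\otimes V_-^m\to J\otimes V_+^m .
\]
By \eqref{eq:u}, we have $a(E')\subset R\otimes Z$ and $b(R\otimes Z)\subset E'$. So $\Psi$ respects the termwise split subcomplexes
\[
C_0'=E'\subset C_0^m,\qquad C_1'=E'\oplus(D_-\otimes V_-^m)^2\subset C_1^m .
\]
These lie in $[-1,0]$, and the quotients $C_0'',C_1''$ lie in $[0,1]$. Taking cones gives a triangle $G'\to G^m\to G''$, where
\begin{align*}
\RG(G'(-1))&=\cone\big((C_0')^{\oplus2}\to C_1'\big)[-1],& \RG(G')&=C_0',\\
\RG(G''(1))&=C_1'',& \RG(G''(2))&=\cone\big(C_0''\to(C_1'')^{\oplus2}\big).
\end{align*}
The maps in these cones are given by the coefficients of $x_0$ and $x_1$ in $\Psi$. The blocks $\lambda$ make the first differential of $\RG(G'(-1))$ split injective, so this complex is represented in $[0,1]$. The blocks $\kappa$ make the last differential of $\RG(G''(2))$ split surjective, so this complex is represented in $[-1,0]$.

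Apply \eqref{eq:beil} to $G'$ with $d=0$ and to $G''$ with $d=2$. Both become complexes lying in $[-1,0]$. The first has terms built from $\cO$ and $\cO(-1)$, and the second from $\cO(-2)$ and $\cO(-3)$. There are no higher extensions from the latter bundles to the former. Hence $G''[-1]\to G'$ is represented by a chain map. Its cone is a resolution of $G^m$ of length one.
\end{proof}

\subsection{From Resolutions to Representations}

\begin{proposition}\label{prop:nec}
If $\ell(F^m)=k$, then $\cA$ has a module of dimension $m$.
\end{proposition}

\begin{proof}
Restrict to $X^\circ$. Now $R=\kk[y_1,\dots,y_{n-k}]$ and $f_0=f_1=1$, and Lemma~\ref{lem:G} holds over this ring with the same proof. Everything is graded by weight, and $R$ has no nonzero element of positive weight.

\emph{Step 1: a resolution splits the cohomology.} Let $U=(\A^{k+1}\setminus0)\times\Spec R$. A line bundle resolution of $F^m$ of length $k$ gives a graded free complex $L$ over $R[x_0,\dots,x_k]$. It lies in $[-k,0]$ and resolves the pullback of $F^m$ to $U$. Put
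\[
C=\RG(U,\widetilde L)=\bigoplus_{d\in\Z}\RG(G(d))^m .
\]
The sheaf $\cO_U$ has cohomology only in degrees $0$ and $k$, and both groups are free over $R$. So there is a triangle
\[
L\to C\to L^+,\qquad L^+=L\otimes_{R[x_0,\dots,x_k]} H^k(U,\cO_U)[-k],
\]
in which $L^+$ is a complex of graded free $R$-modules lying in $[0,k]$. Since $L[1]$ lies in negative degrees, the map $L^+\to L[1]$ vanishes in the derived category of graded $R$-modules. Thus $C\cong L\oplus L^+$ in that category.

Let $e\in\End(C)$ be the projection to $L$. It has weight zero, but need not preserve the decomposition by $d$. The image of $H^0(e)$ is that of $H^0(L)$, so it is stable under $x_0$ and $x_1$. That is,
\begin{equation}\label{eq:stable}
(1-e)\,x_j\,e=0\quad\text{on }H^0(C),\qquad j=0,1 .
\end{equation}

Put $N_d=H^0(G_K(d))^m$, so that $N_0=N_1=K\otimes V^m$. By Lemma~\ref{lem:G}, each map $x_1:N_d\to N_{d+1}$ is bijective. Restrict $e$ to the summand $I\otimes V_-^m$ of $C_0^m$, and compose $1-e$ with the projection to the summand $J\otimes V_+^m$ of $C_1^m$. On $K\otimes H^0$, these two maps have components
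\[
\sigma_d:K\otimes V_-^m\to N_d,\qquad \psi_d:N_d\to K\otimes V_+^m .
\]
Only finitely many $\sigma_d$ are nonzero. Since $\Hom_R((u,v),R)=R$, the maps $\sigma_0$ and $\psi_1$ are matrices over $R$.

\emph{Step 2: only two degrees contribute.} For $d<0$, the composite $x_1^{-d}\sigma_d$ comes from an $R$-linear map $(u,v)\otimes V_-^m\to H^0(E)^m\subset R\otimes V^m$. Its source and target belong to the same copy of $E^m$. It is therefore a matrix over $R$ whose entries have weight $-d>0$. Hence it vanishes, and $\sigma_d=0$. Likewise, for $d>0$, the composite $\psi_{d+1}x_1^d$ comes from a map $H^0(E)^m\to R\otimes V_+^m$ with entries of weight $d$. Hence $\psi_{d+1}=0$.

Equation \eqref{eq:stable} gives $\sum_d\psi_{d+1}x_j\sigma_d=0$, and only the term $d=0$ remains. By Lemma~\ref{lem:G},
\begin{equation}\label{eq:two}
\psi_1z\sigma_0=0,\qquad \psi_1\epsilon z\sigma_0=0 .
\end{equation}

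\emph{Step 3: two complements.} Let $\alpha$ be the $V_-^m$-component of $\sigma_0$, and let $\beta$ be the restriction of $\psi_1$ to $V_+^m$. In the derived category of $R$ we have $\End(I)=\End((u,v))=R$, and $\End(J)=R$ by duality. So $\alpha$ is the component of $e$ on $I\otimes V_-^m$, and $\beta$ is the component of $1-e$ on $J\otimes V_+^m$.

Write $\kk=R/(y_1,\dots,y_{n-k})$. The map $1-\alpha$ factors through $L^+$. Since $H^{-1}(L^+\otimes_R\kk)=0$ and $H^{-1}(I\otimes_R\kk)=\kk$, the matrix $\alpha$ is the identity at the origin. Similarly, $1-\beta$ factors through $L$. Since $H^1(L\otimes_R\kk)=0$ and $H^1(J\otimes_R\kk)=\kk$, the matrix $\beta$ is the identity at the origin.

Let $O$ be the local ring of $R$ at the origin. Over $O$, it follows that $Z_0=\im\sigma_0$ and $Z_1=\ker\psi_1$ are both complements of $O\otimes V_+^m$ in $O\otimes V^m$. The map $z$ is invertible over $K$, so \eqref{eq:two} gives $z(K\otimes Z_0)=K\otimes Z_1$, and then shows that this space is $\epsilon$-invariant. As $z$ commutes with $\epsilon$, the space $K\otimes Z_0$ is also $\epsilon$-invariant. Being direct summands, $Z_0$ and $Z_1$ are themselves $\epsilon$-invariant.

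Let $\sigma:O\otimes V_-^m\to Z_0$ be the inverse of the projection, and let $\psi:O\otimes V^m\to O\otimes V_+^m$ be the projection along $Z_1$. Both commute with $\epsilon$, and $\psi z\sigma=0$.

\emph{Step 4: separating the operators.} Write $\psi\phi_j\sigma=\sum_sE_{j,s}\epsilon^s$, with $E_{j,s}\in O\otimes\Hom(W_-^m,W_+^m)$. For $0\le l\le r$, the coefficient of $\epsilon^l$ in $\psi z\sigma=0$ is
\[
\sum_{j=0}^l\xi_0^{r-j}\xi_1^j\,E_{j,l-j}=0 .
\]
Substitute $u=\tau^2$ and $y_j=\tau$ for $j\ge2$, where $\tau$ is a new variable. Then $\xi_0$ vanishes to higher order in $\tau$ than $\xi_1$. So the monomial with $j=l$ has strictly smaller order than the others, and $E_{l,0}$ vanishes at the origin.

Denote reduction modulo $(y_1,\dots,y_{n-k},\epsilon)$ by a bar. We have shown that $\bar\psi\phi_l\bar\sigma=0$ for all $l$. Since $\phi_0=\mathrm{id}$, the complements $\im\bar\sigma$ and $\ker\bar\psi$ of $W_+^m$ coincide. This complement is invariant under every $\phi_l$, and Lemma~\ref{lem:encode} gives a module of dimension $m$.
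\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec} prove Theorem~\ref{thm:C}.

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The inequalities $\lst(F)\le\ell(F\oplus F)\le\ell(F)$ show that (1) implies (2). Theorem~\ref{thm:C}, applied to the algebra of $2\times2$ matrices, shows that (2) implies (3).

Assume (3), and put $k=\lst(F)$, so that $\hd F\le k$. If $k\ge n-1$, then $\ell(F)\le k$ by Theorem~\ref{thm:A}. If $k=0$, then $F$ is a sum of line bundles by the Krull--Schmidt theorem. This settles $n\le2$. On $\P^n$, a resolution of $F\oplus F'$ of length $k<n$ shows that every line bundle twist of $F$ has vanishing $H^i$ for $0<i<n-k$. Theorem~\ref{thm:complex} with $c=n-k$ then gives $\ell(F)\le k$.
\end{proof}

\begin{corollary}\label{cor:undec}
Fix $X$ with $n\ge3$ and $X\not\cong\P^n$.
\begin{enumerate}
\item For $\kk=\R$, some sheaf on $X$ is not virtually Cohen--Macaulay but becomes so over $\mathbb C$.
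\item For $\kk=\mathbb Q$, no algorithm decides, from a presentation of a graded $S$-module with associated sheaf $F$, whether $F^{\oplus m}$ is virtually Cohen--Macaulay for some $m\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The construction of $F$ commutes with field extension, so (1) follows by taking $\cA=\R[g]/(g^2+1)$.

For (2), we use the theorem of Bridson and Wilton \cite[Theorem A]{BW} that no algorithm decides whether a finitely presented group has a nontrivial finite quotient. Given such a group $\Pi$ with generators $\gamma_i$, obtain $\cA$ from $\mathbb Q[\Pi]$ by freely adjoining elements $c_i$ subject to $\sum_ic_i(\gamma_i-1)=1$. A finite-dimensional representation of $\Pi$ extends to $\cA$ exactly when it has no nonzero fixed vector.

A nontrivial finite quotient of $\Pi$ provides a nonzero representation of this kind, namely the augmentation ideal of its group algebra. Conversely, the image of such a representation is a nontrivial finitely generated linear group, so it has a nontrivial finite quotient by Mal'cev's theorem. Thus it is undecidable whether $\cA$ has a nonzero finite-dimensional module.

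The hypothesis $\cA\ne0$ entered our construction only through the condition that $1\neq0$ in $W_2$, which linear algebra can test. If that condition fails, then $\cA$ has no nonzero module. If it holds, then a presentation of a module defining $F$ can be computed from the matrix $\Psi$. Propositions~\ref{prop:suff} and~\ref{prop:nec} now give (2).
\end{proof}

\end{document}
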